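\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.1cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\vr}{\varrho}
\newcommand{\vrs}{\varrho^*}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vw}{\mathbf w}
\newcommand{\vn}{\mathbf n}
\newcommand{\vp}{\boldsymbol\phi}
\newcommand{\ep}{\varepsilon}
\newcommand{\vs}{\varsigma}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\bS}{\mathbb S}
\newcommand{\R}{\mathbb R}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
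\newcommand{\cN}{\mathcal N}
\newcommand{\Cw}{C_{\rm weak}}
\newcommand{\iT}{\int_0^T\!\!\int_\Omega}

\title{Two-phase compressible/incompressible Navier--Stokes system
with zero or negative boundary flux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the compressible Navier--Stokes system with a congestion constraint and
prescribed inflow and outflow, both with a singular pressure and in the stiff
limit, where it becomes a two-phase compressible/incompressible system. Weak
solutions were known when the net flux $K$ of the boundary velocity is
non-negative, and for the two-phase system only under a smallness condition if
$K=0$. We construct them for every $K$, up to the moment at which the domain is
completely packed. Let $q$ be the rate at which free volume enters the domain.
The solutions are global, for data of any size, if $K\ge-\theta q$, where
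$\theta>0$ depends only on the dimension and on the ratio of the viscosities.
No global solution exists if $K<-q$. We also lower the admissible blow-up
exponent of the pressure in three dimensions from $\beta>5/2$ to $\beta\ge2$.
\end{abstract}

\section{Introduction}

A dense crowd can be modelled as a viscous fluid whose density $\vr$ may not
exceed a threshold $\vrs$, the congestion density, which travels with the
individuals \cite{DMNZ,DMZ}. Where $\vr<\vrs$ there is no pressure. Where
$\vr=\vrs$ the motion is incompressible, and a pressure appears as the multiplier
of the constraint. We ask how long such a flow exists in a room with prescribed
velocities at the doors, in particular when the entrances carry more volume than
the exits.

In a bounded $C^2$ domain $\Omega\subset\R^d$, $d=2,3$, we consider
\begin{subequations}\label{sys}
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\pi-\Div\bS(\nabla\vu)=\vr(\vw-\vu),\\
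\partial_t\vrs+\vu\cdot\nabla\vrs=0,
\end{gather}
\end{subequations}
with a given field $\vw$ and with
$\bS(\nabla\vu)=\mu(\nabla\vu+\nabla^t\vu)+\lambda\Div\vu\,\mathbb I$, $\mu>0$,
$\lambda\ge0$. The initial and boundary conditions are
\begin{equation}\label{ibc}
(\vr,\vr\vu,\vrs)|_{t=0}=(\vr_0,\vr_0\vu_0,\vrs_0),\qquad
\vu|_{\partial\Omega}=\vu_B,\qquad (\vr,\vrs)|_{\Gin}=(\vr_B,\vrs_B),
\end{equation}
where $\Gin=\{x\in\partial\Omega:\vu_B\cdot\vn<0\}$ and $\vn$ is the outer
normal. The occupied volume fraction $Z=\vr/\vrs$ satisfies
$\partial_tZ+\Div(Z\vu)=0$. The system is closed either by the singular pressure
\begin{equation}\label{soft}
\pi=\pi_\ep(Z)=\ep\frac{Z^\alpha}{(1-Z)^\beta},\qquad \ep>0,\quad\alpha>1,
\end{equation}
or by the two-phase relations, to which we refer as the case $\ep=0$:
\begin{equation}\label{hard}
0\le Z\le1,\qquad \pi\ge0,\qquad (1-Z)\pi=0,\qquad \Div\vu=0\ \text{ in }\{Z=1\}.
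\end{equation}

Without inflow and outflow, two-phase systems were derived by Lions and Masmoudi
\cite{LM} from power-law pressures and by Perrin and Zatorska \cite{PZ} from
singular ones. A transported $\vrs$ was included in \cite{DMZ}. Weak solutions
with a singular pressure in three dimensions are due to Feireisl and Zhang
\cite{FZ} for $\beta\ge3$ and to Feireisl, Lu and M\'alek \cite{FLM} for
$\beta>5/2$. The number $1+d/2$ is still the threshold in the recent paper
\cite{CO}.

With inflow and outflow, the decisive quantity is the net flux
$K=\int_{\partial\Omega}\vu_B\cdot\vn$. Its sign is immaterial for pressures of
polynomial growth \cite{CJN,KKNN}. The work on evolutionary flows with a singular
pressure \cite{AF,CNY} relies on an extension of $\vu_B$ with non-negative
divergence, which forces $K\ge0$. The closest result to ours is that of Pokorn\'y,
Wr\'oblewska-Kami\'nska and Zatorska \cite{PWZ}. They solve
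\eqref{sys}--\eqref{soft} for $K\ge0$ and $\beta>5/2$ ($\beta>2$ if $d=2$). They
reach the limit \eqref{hard} on $(0,T)$ if $K>0$, or if $K=0$ and
\begin{equation}\label{small}
\int_\Omega Z_0+T\int_{\Gin}Z_B|\vu_B\cdot\vn|<|\Omega|.
\end{equation}
The case $K<0$ is posed there as an open problem \cite[Remark 4.2]{PWZ}.

We remove condition \eqref{small}, treat negative flux, and allow every
$\beta\ge2$. If $K<0$, the boundary does work against the pressure, and the energy
inequality bounds the dissipation only by $|K|$ times the mean pressure. Our main
estimate goes in the opposite direction: it bounds the mean pressure
\emph{linearly} by the dissipation. The material enters with $Z<1$, so it can be
packed close to $\Gin$ only through a strong compression. We express this by a
Hardy inequality along the flow. We then compare the pressure in the bulk with the
pressure in the free layer at $\Gin$, along a dyadic tree of balls. The range
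$\beta\ge2$ comes from a separate argument, in which the potential
$\Delta^{-1}\Div(\vr\vu)$ is truncated.

Several tools are borrowed. The approximate problem is that of \cite{PWZ}, which
builds on \cite{CJN,M3}. Pressure estimates by the Bogovskii operator are standard
\cite{FZ,FN}. The effective viscous flux, and the transport equation with a
commutator for the above potential, go back to Lions \cite{Li}, see also
\cite{De}. The truncation is modelled on the theory of equations with $L^1$ data
\cite{BG}, and the dyadic argument on stopping times in harmonic analysis.

\section{Main result}

The assumptions on the data are those of \cite{PWZ} without the sign of $K$:
\begin{equation}\label{data}
\begin{gathered}
\vw\in L^\infty((0,\infty)\times\Omega),\quad \vu_0\in L^2(\Omega),\quad
\vu_B\in C^2(\partial\Omega),\quad \vr_B,\vrs_B\in C(\Gin),\\
\vr_0,\ \vrs_0-\vr_0,\ \vr_B,\ \vrs_B-\vr_B\ \text{ are bounded above and below by
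positive constants.}
\end{gathered}
\end{equation}
Hence $Z_0=\vr_0/\vrs_0$ and $Z_B=\vr_B/\vrs_B$ do not exceed some $\bar z<1$, and
$1/\vrs_0$, $1/\vrs_B$ take values in some $[c_*,c^*]\subset(0,\infty)$. We set
\[
\nu=2\mu+\lambda,\quad I=\int_{\Gin}Z_B|\vu_B\cdot\vn|,\quad
q=\int_{\Gin}(1-Z_B)|\vu_B\cdot\vn|,\quad m(t)=\int_\Omega(1-Z(t)).
\]
Thus $m$ is the free volume, while $I$ and $q$ are the rates at which occupied and
free volume enter. The number $K+q$ equals the capacity
$\int_{\partial\Omega}(\vu_B\cdot\vn)_+$ of the exits minus $I$.

We fix an extension $\vu_\infty\in C^1(\overline\Omega)$ of $\vu_B$ with
$\Div\vu_\infty=K/|\Omega|$, and write $\vv=\vu-\vu_\infty$. To get one, solve the
Stokes problem in $W^{2,r}$, $r>d$, with boundary value $\vu_B-Kx/(d|\Omega|)$
\cite[Theorem IV.6.1]{Ga}, and add $Kx/(d|\Omega|)$. Let
$H_\ep(z)=z\int_0^z\pi_\ep(s)s^{-2}\,ds$ and $H_0=0$. Convolution in $x$ with a
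standard even mollifier of radius $\sigma$ is denoted by $[\,\cdot\,]_\sigma$.

We say that $X\in\Cw([0,T];L^2(\Omega))$ is \emph{transported with source $F$ and
data $(X_0,X_B)$} if
\begin{equation}\label{tr}
\int_\Omega X\varphi(\tau)-\int_\Omega X_0\varphi(0)
=\int_0^\tau\!\!\int_\Omega\big(X\partial_t\varphi+X\vu\cdot\nabla\varphi+F\varphi\big)
+\int_0^\tau\!\!\int_{\Gin}X_B|\vu_B\cdot\vn|\varphi
\end{equation}
for all $\tau\in[0,T]$ and $\varphi\in C^1_c([0,T]\times(\Omega\cup\Gin))$.

\begin{Definition}\label{def}
Let $\ep\ge0$ and $0<T^*\le\infty$. We call $(\vr,\vu,\vrs,\pi)$, with
$Z=\vr/\vrs$, a \emph{weak solution on $[0,T^*)$} if the following holds for every
$T<T^*$.
\begin{enumerate}
\item $0\le Z\le1$, $c_*\le1/\vrs\le c^*$, $\vv\in L^2(0,T;W^{1,2}_0(\Omega))$,
$\vr|\vu|^2\in L^\infty(0,T;L^1(\Omega))$, and $\pi$ is a non-negative measure with
$\Pi(T):=\pi([0,T]\times\Omega)/|\Omega|<\infty$.
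\item For $X=\vr,Z$, the function $X$ is transported with source $0$ and data
$(X_0,X_B)$. If $b\in C^1[0,\infty)$ and $b'$ has compact support, then $b(X)$ is
transported with source $(b(X)-Xb'(X))\Div\vu$ and data $(b(X_0),b(X_B))$.
\item For all $\vp\in C^1_c([0,T)\times\Omega;\R^d)$,
\[
\iT\Big(\vr\vu\cdot\partial_t\vp+(\vr\vu\otimes\vu-\bS(\nabla\vu)):\nabla\vp
+\vr(\vw-\vu)\cdot\vp\Big)+\int\Div\vp\,d\pi=-\int_\Omega\vr_0\vu_0\cdot\vp(0).
\]
\item Let $E=\int_\Omega(\frac12\vr|\vv|^2+H_\ep(Z))$, and let $E_0$ be its value
for the initial data. For a.a.\ $\tau$,
\begin{equation}\label{ei}
\begin{split}
E(\tau)+\int_0^\tau\!\!\int_\Omega\bS(\nabla\vv):\nabla\vv+K\Pi(\tau)
\le{}&E_0+\tau\int_{\Gin}H_\ep(Z_B)|\vu_B\cdot\vn|\\
&+\int_0^\tau\!\!\int_\Omega\Big(\vr(\vw-\vu-\vu\cdot\nabla\vu_\infty)\cdot\vv
-\bS(\nabla\vu_\infty):\nabla\vv\Big).
\end{split}
\end{equation}
\item $\vrs$ is transported with source $\vrs\Div\vu$ and data $(\vrs_0,\vrs_B)$.
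\item If $\ep>0$, then $Z<1$ a.e., $\pi=\pi_\ep(Z)\in L^1((0,T)\times\Omega)$ and
$\vr\vu\in\Cw([0,T];L^2(\Omega))$. If $\ep=0$, then $\Div\vu=0$ a.e.\ in $\{Z=1\}$
and
\begin{equation}\label{con}
\lim_{\sigma\to0}\int\varphi\,[1-Z]_\sigma\,d\pi=0
\qquad\text{for all }\varphi\in C_c([0,T)\times\Omega).
\end{equation}
\end{enumerate}
\end{Definition}

The function $[1-Z]_\sigma$ is continuous in $(t,x)$, so \eqref{con} makes sense.
It is our meaning of $(1-Z)\pi=0$, in the spirit of \cite{LM,PZ}. The same relation
follows for $\vrs-\vr$, because $0\le\vrs-\vr\le(1-Z)/c_*$.

In the next two theorems
\[
\theta=c_d\,\frac{\mu}{2\mu+\lambda},
\]
where $c_d\in(0,1)$ depends only on $d$. We read $m/I$ as $\infty$ if $I=0$. The
first theorem concerns the singular pressure.

\begin{Theorem}\label{T1}
Assume \eqref{data}, and let $\ep>0$, $\alpha>1$, $\beta\ge2$. Then
\eqref{sys}--\eqref{soft} has a weak solution on an interval $[0,T_\ep)$ with the
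following properties.
\begin{itemize}
\item[(i)] $T_\ep\ge t+m(t)/I$ for all $t\in[0,T_\ep)$. In particular
$T_\ep\ge m(0)/I$, and $T_\ep$ can be finite only if $Z(t)\to1$ in $L^1(\Omega)$ as
$t\to T_\ep$.
\item[(ii)] If $K\ge-\theta q$, then $T_\ep=\infty$.
\end{itemize}
\end{Theorem}

Our main theorem concerns the two-phase system.

\begin{Theorem}\label{T2}
Assume \eqref{data}. Then \eqref{sys}, \eqref{ibc}, \eqref{hard} has a weak
solution on an interval $[0,T_0)$ such that $T_0\ge t+m(t)/I$ for all
$t\in[0,T_0)$, and
\[
T_0=\infty\qquad\text{whenever}\qquad K\ge-\theta q .
\]
Given $\beta\ge2$ and any sequence $\ep_n\to0$, such a solution is the limit of a
subsequence of the solutions from Theorem \ref{T1}. On compact subintervals of
$[0,T_0)$, $Z_{\ep_n}$ converges strongly in $L^r$, $r<\infty$, while
$\vr_{\ep_n}$, $\vu_{\ep_n}$ and $\pi_{\ep_n}(Z_{\ep_n})$ converge weakly in
$L^2$, in $L^2W^{1,2}$ and as measures, respectively.
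\end{Theorem}

The condition on $K$ is optimal up to the factor $\theta$.

\begin{Proposition}\label{P1}
Let $\ep\ge0$. Every weak solution satisfies $0\le m(t)\le m(0)+(K+q)t$. If
$K<-q$, no weak solution exists beyond the time $m(0)/|K+q|$.
\end{Proposition}

\begin{Remark}
Zero flux is always covered by the global statements, so \eqref{small} is not
needed. If $\Gin\neq\emptyset$, then $q>0$ and a range of negative fluxes is
covered as well. If there is no outflow, then $K+q=-I$ and the lifespan is exactly
$m(0)/I$. We do not know whether one can take $\theta=1$. For $-q\le K<-\theta q$
we prove only that the solution is global unless the domain fills up.
\end{Remark}

Section \ref{S3} collects the approximate solutions and three lemmas, and proves
Proposition \ref{P1}. Section \ref{S4} contains the pressure bounds, which are
uniform in all parameters, and the proof of Theorem \ref{T1}. Theorem \ref{T2} is
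proved in Section \ref{S5}.

\section{Approximate solution}\label{S3}

Fix a sufficiently large $\gamma>12$. For $0<\delta<1-\bar z$ let, as in
\cite{PWZ},
\[
\pi_{\ep,\delta}(z)=\pi_\ep(\min\{z,1-\delta\})+\ep(z-1+\delta)_+^\gamma,\qquad
H_{\ep,\delta}(z)=z\int_0^z\pi_{\ep,\delta}(s)s^{-2}\,ds .
\]

\begin{Theorem}[{\cite[Theorem 3.1]{PWZ}}]\label{TA}
Assume \eqref{data} and let $T>0$. There are
$\vr,Z\in\Cw([0,T];L^\gamma(\Omega))$ and $\vu$ such that
$0\le c_*\vr\le Z\le c^*\vr$, $\vv\in L^2(0,T;W^{1,2}_0(\Omega))$,
$\vr\vu\in\Cw([0,T];L^{2\gamma/(\gamma+1)}(\Omega))$, and items 2--4 of Definition
\ref{def} hold with $\pi=\pi_{\ep,\delta}(Z)$ and with $H_{\ep,\delta}$ in place of
$H_\ep$.
\end{Theorem}

In \cite{PWZ} this theorem appears under the standing assumptions of that paper,
which include $K\ge0$ and $\beta>5/2$. We use it without them, because neither
enters its proof. For fixed $\delta$ the pressure is increasing and grows like
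$z^\gamma$, whatever $\beta$ is. The sign of $K$ matters only in the term
$\int\pi_{\ep,\delta}(Z)\Div\vu_\infty$ of the energy balance. Since
$\pi_{\ep,\delta}\le C(\ep,\delta)(1+H_{\ep,\delta})$, Gronwall's lemma handles this
term at each level of the scheme. Indeed the scheme is that of \cite{CJN}, where
$\vu_B$ is arbitrary, and \cite{KKNN} carries it out for several continuity
equations and arbitrary flux. In \cite{PWZ} the sign is first used in Section 4.1,
for bounds independent of $\delta$.

We quote two further results. In the first two lemmas below,
$\vv\in L^2(0,T;W^{1,2}_0(\Omega))$.

\begin{Lemma}[{\cite[Lemma 3.1]{CJN}, \cite[Lemma 4.3]{PWZ}}]\label{Lren}
Let $X\ge0$ be bounded and transported with source $0$ and bounded data, where
$X_B$ is continuous and positive. Then for $b\in C^1[0,\infty)$ the function $b(X)$
is transported with source $(b(X)-Xb'(X))\Div\vu$ and data $(b(X_0),b(X_B))$.
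\end{Lemma}

The next lemma is a version of the mass inequality in \cite[Remark 2.2]{PWZ}, and
we include its proof.

\begin{Lemma}\label{Lbal}
Let $X\ge0$ be bounded and transported with source $F\in L^1$ and bounded data
$X_0,X_B\ge0$. Then for $s\le\tau$,
\[
\int_\Omega X(\tau)\le\int_\Omega X(s)+\int_s^\tau\!\!\int_\Omega F
+(\tau-s)\int_{\Gin}X_B|\vu_B\cdot\vn| .
\]
\end{Lemma}

\begin{proof}
Let $y={\rm dist}(x,\partial\Omega)$. Given $\vs>0$, take
$\omega\in C^1_c(\Omega\cup\Gin)$ with $0\le\omega\le1$ and $\omega=1$ on
$\{x\in\partial\Omega:\vu_B\cdot\vn\le-\vs\}$. Let $\zeta$ be smooth and
non-decreasing, equal to $0$ near $0$ and to $1$ on $[1,\infty)$. Use
$\varphi=\omega+(1-\omega)\zeta(y/r)$ in \eqref{tr}. In the strip $\{y<r\}$ we have
$(1-\omega)\vu_\infty\cdot\nabla y\le\vs+o(1)$ as $r\to0$. By Hardy's inequality,
$r^{-1}\iint_{\{y<r\}}|\vv|\to0$. Therefore
$\limsup_{r\to0}\iint X\vu\cdot\nabla\varphi\le C\vs$. Let $r\to0$ and then
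$\vs\to0$.
\end{proof}

\begin{Lemma}[Bogovskii operator, {\cite[Theorem 10.11]{FN}}]\label{LB}
On a bounded Lipschitz domain there is a linear operator $\cB$, acting on functions
of zero mean, such that $\Div\cB[g]=g$ and, for $1<r<\infty$,
$\|\cB[g]\|_{W^{1,r}_0}\le C\|g\|_{L^r}$. It extends so that
$\|\cB[\Div\mathbf g]\|_{L^r}\le C\|\mathbf g\|_{L^r}$ for compactly supported
$\mathbf g$.
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{P1}]
The function $1-Z\ge0$ is transported with source $\Div\vu$ and boundary value
$1-Z_B$. Since $\int_\Omega\Div\vu=K$, Lemma \ref{Lbal} gives the claim.
\end{proof}

\section{Uniform estimates and the limit $\delta\to0$}\label{S4}

We take $\ep\le1$; a fixed larger $\ep$ changes only the constants $C$. In
Sections \ref{S41}--\ref{S43}, $(\vr,\vu,Z)$ is a solution from Theorem \ref{TA} on
$[0,T]$, $p=\pi_{\ep,\delta}(Z)$ and
$\Pi(\tau)=|\Omega|^{-1}\int_0^\tau\int_\Omega p$. Constants $C$ may depend on the
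data and on $T$, but not on $\ep$, $\delta$, $\tau$. Constants $C_0$ depend only on
$d$. Our aim is the following bound.

\begin{Proposition}\label{Pmain}
\begin{itemize}
\item[(a)] For $M_0,m_*>0$ there is $C_1=C_1(T,M_0,m_*)$ with the following
property. If $\Pi(s)\le M_0$ and $m(s)-I(T-s)\ge m_*$ for some $s\in[0,T]$, then
$\Pi(T)\le C_1$ for $\delta\le\delta_0(\ep,T,M_0,m_*)$.
\item[(b)] If $K\ge-\theta q$, then $\Pi(T)\le C_1(T)$ for
$\delta\le\delta_0(\ep,T)$.
\end{itemize}
In both cases $C_1$ is independent of $\ep$ and $\delta$.
\end{Proposition}

\subsection{Energy estimates}\label{S41}

Apply Lemma \ref{Lbal} to $b(Z)$, for concave truncations $b$ that increase to the
identity. The sources tend to zero in $L^1$, and we obtain
\begin{equation}\label{mass}
m(\tau)\ge m(s)-I(\tau-s)\qquad(s\le\tau).
\end{equation}
In particular $\int_\Omega\vr\le C$. Let $K^-=\max\{-K,0\}$. Since
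$\int_\Omega\bS(\nabla\vv):\nabla\vv\ge\mu\|\nabla\vv\|_2^2$, inequality \eqref{ei}
gives
\[
E(\tau)+\frac\mu2\int_0^\tau\|\nabla\vv\|_2^2\le K^-\Pi(\tau)
+C\Big(1+\int_0^\tau E\Big).
\]
The lower order terms will be measured by
\[
R(\tau)=\big(1+\Pi(\tau)\big)^{1/2}\Big(1+\int_0^\tau\Pi\Big)^{1/2}.
\]
By Gronwall's lemma, and because $1+\int_0^\tau\Pi\le CR(\tau)$,
\begin{equation}\label{en}
\operatorname*{ess\,sup}_{(0,\tau)}E+\int_0^\tau\|\nabla\vv\|_2^2\le C(1+\Pi(\tau)),
\qquad
\frac\mu2\int_0^\tau\|\nabla\vv\|_2^2\le K^-\Pi(\tau)+CR(\tau).
\end{equation}

We have $H_{\ep,\delta}(z)\ge\pi_\ep(1-\delta)(z-1)_+$, and
$H_{\ep,\delta}(z)\ge c\,\ep(z-1)^\gamma$ for $z\ge2$. Interpolation between $L^1$
and $L^\gamma$ shows that, for fixed $\ep$ and $M$,
\begin{equation}\label{over}
\Pi(\tau)\le M\quad\Longrightarrow\quad
\sup_{t\le\tau}\|(Z(t)-1)_+\|_{12}\le o(1)\quad\text{as }\delta\to0 .
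\end{equation}
Call $\tau$ \emph{admissible} if the last supremum is at most $1$. Then
$\|\vr(t)\|_{12}\le C$ for $t\le\tau$.

To prove Proposition \ref{Pmain} it suffices to show that
\begin{equation}\label{goal}
\Pi(\tau)\le CR(\tau)\qquad\text{for all admissible }\tau .
\end{equation}
Indeed, \eqref{goal} implies $1+\Pi(\tau)\le C(1+\int_0^\tau\Pi)$, hence
$\Pi(\tau)\le C_1$ for admissible $\tau$. By \eqref{over}, for small $\delta$ every
$\tau$ with $\Pi(\tau)\le C_1+1$ is admissible. As $\Pi$ is continuous and
$\Pi(0)=0$, we conclude that $\Pi(T)\le C_1$.

\subsection{Integrability of pressure while free volume is left}\label{S42}

Let $s\le\tau$ with $\tau$ admissible. Subtract from the momentum equation the
continuity equation tested by $\vu_\infty\cdot\vp$. This gives
\begin{equation}\label{test}
\begin{split}
\int_s^\tau\!\!\int_\Omega p\Div\vp=\Big[\int_\Omega\vr\vv\cdot\vp\Big]_s^\tau
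+\int_s^\tau\!\!\int_\Omega\Big(&(\bS(\nabla\vu)-\vr\vv\otimes\vu):\nabla\vp
-\vr\vv\cdot\partial_t\vp\\
&-\vr(\vw-\vu-\vu\cdot\nabla\vu_\infty)\cdot\vp\Big).
\end{split}
\end{equation}
The identity holds whenever $\vp\in L^\infty W^{1,4}_0$, $\partial_t\vp\in L^2L^2$
and $\Div\vp\in L^\infty$. To see this, localize $\vp$, shift it inwards and
mollify; the divergences stay bounded and converge a.e.

We have $\|\vr\vv\|_{24/13}\le\|\vr\|_{12}^{1/2}\|\sqrt\vr\vv\|_2$. By \eqref{en}
and weak continuity, $\|\vr\vv(t)\|_{24/13}\le C(1+\Pi(t))^{1/2}$ for every
$t\le\tau$. Suppose that $\|\vp\|_{W^{1,4}}\le\Lambda$ and
$\|\partial_t\vp\|_6\le\Lambda(1+\|\nabla\vv\|_2)$ at almost all times. Then
H\"older's inequality bounds the right-hand side of \eqref{test} by
\begin{equation}\label{glob}
C\Lambda\Big((1+\Pi(\tau))^{1/2}+\int_0^\tau(1+\Pi)^{1/2}(1+\|\nabla\vv\|_2)\Big)
\le C\Lambda R(\tau).
\end{equation}
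The choice $\vp=\cB[g]$ yields
\begin{equation}\label{fixed}
\Big|\int_s^\tau\!\!\int_\Omega pg\Big|\le C\|g\|_4R(\tau)
\qquad\text{for }g\in L^\infty(\Omega),\ \int_\Omega g=0 .
\end{equation}

Next we introduce a smooth indicator of the packed region. Fix a non-decreasing
$\xi\in C^1(\R)$ with $\xi=0$ on $(-\infty,0]$ and $\xi=1$ on $[\frac12,\infty)$.
For $z\in(0,1)$ and $\delta\le(1-z)/2$ put
\[
X=\xi\Big(\frac{Z-z}{1-z}\Big).
\]
Then $X$ and $X^2$ are transported with sources $F$ and $F_2$, and
\begin{equation}\label{X}
|F|\le\frac{C_0}{1-z}|\Div\vu|,\qquad |F_2|\le\frac{C_0}{1-z}X|\Div\vu|,\qquad
(1-X)p\le\pi_1\Big(\frac{1+z}2\Big).
\end{equation}
For $0\le\eta\in C_c^\infty(\Omega)$ with $\int\eta=1$ let
\[
P(t)=\int_\Omega p\eta,\qquad A(t)=\int_\Omega X\eta,\qquad g=\eta(X-A).
\]
The function $g$ has zero mean, and
\begin{gather}
(1-A)P=\int_\Omega pg+\int_\Omega(1-X)p\eta\le\int_\Omega pg+C(z),\label{AP}\\
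\dot A=\int_\Omega(X\vu\cdot\nabla\eta+F\eta),\qquad
\partial_tg=-\Div(\eta X\vu)+\big(X\vu\cdot\nabla\eta+\eta F-\eta\dot A\big).
\label{dg}
\end{gather}
By Lemma \ref{LB} and the embedding $W^{1,2}\subset L^6$, estimate \eqref{glob}
applies to $\vp=\cB[g]$. Hence
\begin{equation}\label{free}
\int_s^\tau(1-A)P\le C(\eta,z)R(\tau).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pmain}(a)]
By \eqref{mass}, $m\ge m_*$ on $[s,T]$. For $z=1-m_*/(2|\Omega|)$ this implies
$|\{Z(t)\le z\}|\ge m_*/2$. Choose $\eta$ with $\eta\ge1/|\Omega|$ outside a set of
measure $m_*/4$. Then $1-A\ge m_*/(4|\Omega|)$ on $[s,T]$. Now \eqref{free}, and
\eqref{fixed} with $g=\eta-1/|\Omega|$, give $\Pi(\tau)-\Pi(s)\le CR(\tau)$ for
admissible $\tau\ge s$. Since $\Pi(s)\le M_0$, we have \eqref{goal}.
\end{proof}

\subsection{Integrability of pressure from the inflow boundary}\label{S43}

\begin{Lemma}\label{Lkey}
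Let $q>0$, $t_0>0$ and $\delta\le(1-\bar z)/4$. There is $C_d\ge1$, depending only
on $d$, such that for all admissible $\tau>t_0$,
\[
q\big(\Pi(\tau)-\Pi(t_0)\big)\le C_d\,\nu\int_0^\tau\|\nabla\vv\|_2^2+C(t_0)R(\tau).
\]
\end{Lemma}

\begin{proof}[Proof of Proposition \ref{Pmain}(b)]
Set $\theta=\mu/(4C_d\nu)$. If $q=0$, then $I=0$ and part (a) applies with $s=0$.
Otherwise let $t_0=m(0)/(2I)$. Part (a) bounds $\Pi(\min\{t_0,T\})$. For admissible
$\tau>t_0$, Lemma \ref{Lkey} and \eqref{en} give
\[
q\Pi(\tau)\le\frac{2C_d\nu}{\mu}K^-\Pi(\tau)+CR(\tau)\le\frac q2\Pi(\tau)+CR(\tau).
\]
This is \eqref{goal}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lkey}]
Let $\varkappa=(1-Z_B)|\vu_B\cdot\vn|$, and fix a compact set $\Gamma'\subset\Gin$
with $\int_{\Gamma'}\varkappa\ge q/2$. Take $x_0\in\Gamma'$ as the origin, with
$\mathbf e_d=-\vn(x_0)$, and put
\[
z=\tfrac12(1+Z_B(x_0)),\qquad a=\tfrac12|\vu_B\cdot\vn|(x_0),\qquad
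\varkappa_0=\varkappa(x_0)=4a(1-z).
\]
For all small $\ell\in(0,1)$, uniformly in $x_0\in\Gamma'$, the following holds in
the ball $B(x_0,40\ell)$.
\begin{itemize}
\item $\Omega=\{y>0\}$, where $y=x_d-h(x')$, $h\in C^2$, $h(0)=0$ and
$|\nabla h|\le\frac1{10}$.
\item $\vu_\infty\cdot\nabla y\ge a$ in $\Omega$.
\item $\partial\Omega$ is contained in $\Gin$, and there $Z_B\le z$ and
$\varkappa\le2\varkappa_0$.
\end{itemize}
The number $\ell$ is chosen in Step 5. Until then $C$ is independent of $\ell$ and
$x_0$, while $C_\ell$ may depend on $\ell$. Let $J=(t_0,\tau)$ and
\[
U'=\{|x'|_\infty<6\ell,\ 0<y<14\ell\}\subset
U=\{|x'|_\infty<7\ell,\ 0<y<15\ell\}\subset B(x_0,20\ell).
\]
Define $G=|\nabla\vv|+|\vv|/y+1+\|\nabla\vu_\infty\|_\infty$. Hardy's inequality on
vertical segments gives
\begin{equation}\label{G}
\cG:=\int_0^\tau\!\!\int_UG^2\le C_0\int_0^\tau\!\!\int_U|\nabla\vv|^2+C .
\end{equation}
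In particular $\sqrt\cG\le CR(\tau)$. We use the function $X$ of Section \ref{S42}
with the present $z$.

\medskip\noindent\emph{Step 1. A Hardy inequality along the flow.} We claim that
\begin{equation}\label{hardy}
\int_J\int_{U'}\frac{X^2}{y^2}\le\frac{C_0}{\varkappa_0^2}\,\cG+C_\ell .
\end{equation}
Let $\omega$ be a $C^1$ cut-off function with $\omega=1$ on $U'$,
$|\nabla\omega|\le C_0/\ell$, and support in
$\{|x'|_\infty<7\ell,\ 0\le y<15\ell\}$. Let $\zeta\in C^1[0,\infty)$ satisfy
$0\le\zeta\le1$, $\zeta(0)=0$ and $\zeta=1$ on $[t_0,\infty)$. Test the equation
for $X^2$ by $\zeta^2\omega^2/(y+\vs)$, $\vs>0$. The initial term vanishes, and so
does the boundary term, because $Z_B\le z$. The term at time $\tau$ is non-negative
and is dropped. With $Y=\zeta\omega X/(y+\vs)$, the bound
$\vu_\infty\cdot\nabla y\ge a$ and \eqref{X} give
\[
a\int_0^\tau\!\!\int_UY^2\le\int_0^\tau\!\!\int_UY\Big(\frac{2|\vv|}y
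+\frac{C_0}{1-z}|\Div\vu|+2|\dot\zeta|+2|\vu||\nabla\omega|\Big).
\]
On $U$ we have $|\vv||\nabla\omega|\le C_0|\vv|/y$. Thus
$a\|Y\|_{L^2}\le C_0(1-z)^{-1}\sqrt\cG+C_\ell$, and $\vs\to0$ gives \eqref{hardy}.

\medskip\noindent\emph{Step 2. Local pressure estimates.} Let $\cD_k$ be the family
of dyadic subcubes of $\Sigma_0=[-\ell/2,\ell/2]^{d-1}$ of side $r_k=2^{-k}\ell$.
For $\Sigma\in\cD_k$ write $r=r_k$. Let $x_\Sigma$ be the point above the centre of
$\Sigma$ at which $y=8r$, and set
\[
B_\Sigma=B(x_\Sigma,5r),\qquad\eta_\Sigma=r^{-d}\eta_0\big((x-x_\Sigma)/r\big),
\]
with a fixed $0\le\eta_0\in C_c^\infty(B(0,1))$ of integral one. The balls
$B_\Sigma$ lie in $U'$, have overlap at most $C_0$, and $2r<y<14r$ on $B_\Sigma$.
The ball $B_\Sigma$ contains the supports of $\eta_\Sigma$ and of $\eta_{\Sigma'}$,
for each of the $2^{d-1}$ children $\Sigma'\in\cD_{k+1}$ of $\Sigma$. Let
$P_\Sigma$, $A_\Sigma$ be the functions $P$, $A$ corresponding to $\eta_\Sigma$.

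Denote by $\langle\cdot\rangle_j$ the $L^j$ norm on $B_\Sigma$ with respect to
normalized Lebesgue measure, and let $G_\Sigma=\langle G\rangle_2\ge1$. Sobolev's
inequality and the admissibility of $\tau$ give
\[
\langle\vv\rangle_6\le C_0rG_\Sigma,\qquad\langle\vu\rangle_6\le C(1+rG_\Sigma),
\qquad\langle\vr\rangle_{12}\le Cr^{-1/4},\qquad
\langle\vr\vv\rangle_4\le Cr^{3/4}G_\Sigma .
\]
By \eqref{dg},
\begin{equation}\label{dA}
|\dot A_\Sigma|+|\dot A_{\Sigma'}|\le C(r^{-1}+G_\Sigma).
\end{equation}
Let $\cB_\Sigma$ be the Bogovskii operator of $B_\Sigma$, obtained by scaling from
the unit ball. Let $\vp$ be either of the fields
\[
r^{d-1}\cB_\Sigma[\eta_\Sigma-\eta_{\Sigma'}],\qquad
r^{d-1}\cB_\Sigma[\eta_{\Sigma'}(X-A_{\Sigma'})].
\]
By Lemma \ref{LB} and \eqref{dg},
\[
\|\vp\|_\infty+r\langle\nabla\vp\rangle_4\le C_0,\qquad
\langle\partial_t\vp\rangle_2\le C(r^{-1}+G_\Sigma).
\]
Use $f(t)\vp$ in \eqref{test} on $J$, where $f\in W^{1,2}(J)$ and $0\le f\le1$.
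Since $|\bS(\nabla\vu)|\le C_0\nu G$, the right-hand side is bounded in absolute
value by
\begin{equation}\label{cost}
\cC_\Sigma[f]=C_0M_\Sigma\sup_Jf+r^d\int_J\Big(C_0\nu\frac fr\,G_\Sigma
+Cr^{3/4}G_\Sigma\Big(\frac fr+fG_\Sigma+|\dot f|\Big)\Big).
\end{equation}
Here $M_\Sigma=\int_{B_\Sigma}(|\vr\vv|(t_0)+|\vr\vv|(\tau))$, so that
$\sum_\Sigma M_\Sigma\le CR(\tau)$. The term with $\nu$ is the viscous one. All
inertial and forcing terms inside the time integral carry the small factor
$r^{3/4}$. Together with \eqref{AP} we obtain
\begin{align}
r^{d-1}\Big|\int_Jf\,(P_\Sigma-P_{\Sigma'})\Big|&\le\cC_\Sigma[f],\label{chain}\\
r^{d-1}\int_Jf\,(1-A_{\Sigma'})P_{\Sigma'}&\le\cC_\Sigma[f]+Cr^{d-1}\int_Jf .
\label{loc}
\end{align}

\medskip\noindent\emph{Step 3. Descent towards the boundary.} We pass from a ball
to its children at those times at which the ball is substantially packed. Put
\[
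f_\Sigma=\min\{1,(4A_\Sigma-1)_+\},\qquad J_\Sigma=\{t\in J:A_\Sigma(t)>\tfrac14\}.
\]
By \eqref{dA},
\begin{equation}\label{f}
f_\Sigma\le1_{J_\Sigma},\qquad|\dot f_\Sigma|\le C(r^{-1}+G_\Sigma)1_{J_\Sigma},
\qquad 1\le f_\Sigma+2(1-A_\Sigma).
\end{equation}
Define
\[
\cE_k=r_k^{d-1}\sum_{\Sigma\in\cD_k}\int_Jf_\Sigma P_\Sigma,\qquad
\cN_k=r_k^{d-2}\sum_{\Sigma\in\cD_k}|J_\Sigma|,\qquad
\cG_k=r_k^d\sum_{\Sigma\in\cD_k}\int_JG_\Sigma^2 .
\]
For $t\in J_\Sigma$ we have $\frac1{16}\le\int X^2\eta_\Sigma$, hence
$r^{d-2}\le C_0\int_{B_\Sigma}X^2/y^2$. By \eqref{hardy},
\begin{equation}\label{N}
\cN:=\sum_k\cN_k\le\frac{C_0}{\varkappa_0^2}\,\cG+C_\ell,\qquad
\sum_k\cG_k\le C_0\cG .
\end{equation}
For a child $\Sigma'$ of $\Sigma$, the last inequality in \eqref{f} and $p\ge0$
give
\[
f_\Sigma P_\Sigma\le f_{\Sigma'}P_{\Sigma'}+2f_\Sigma(1-A_{\Sigma'})P_{\Sigma'}
+f_\Sigma(P_\Sigma-P_{\Sigma'}).
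\]
Average over the children and use \eqref{chain}, \eqref{loc}. The result is
\[
\cE_k\le\cE_{k+1}+3\sum_{\Sigma\in\cD_k}\cC_\Sigma[f_\Sigma]+Cr_k\cN_k .
\]
By \eqref{f} and the Cauchy--Schwarz inequality,
\[
\sum_k\sum_{\Sigma\in\cD_k}\cC_\Sigma[f_\Sigma]\le CR(\tau)+C_0\nu\sqrt{\cN\cG}
+C\ell^{3/4}\big(\sqrt{\cN\cG}+\cG\big).
\]
At the top level, \eqref{f} and \eqref{free} give
$\ell^{d-1}\int_JP_{\Sigma_0}\le\cE_0+C_\ell R(\tau)$. Inserting \eqref{N}, we find
for every $N$ that
\begin{equation}\label{desc}
\ell^{d-1}\int_JP_{\Sigma_0}\le\cE_N+\Big(\frac{C_0\nu}{\varkappa_0}
+C\ell^{3/4}\Big)\cG+C_\ell R(\tau).
\end{equation}

\medskip\noindent\emph{Step 4. The remainder $\cE_N$ tends to zero.} This needs an
argument, since $p$ is not known to be square integrable. The claim concerns one
fixed solution, so in this step $C$ may depend on everything except $k$ and $N$.

For $f\in W^{1,1}(J)$ with $0\le f\le1$, and for $\vartheta>0$, let
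$\tilde f(t)=\max_{s\in\overline J}(f(s)-|t-s|/\vartheta)$. Then
\begin{equation}\label{maj}
f\le\tilde f\le1,\qquad|\tilde f'|\le\vartheta^{-1},\qquad
\|\tilde f'\|_{L^1}\le\|f'\|_{L^1},\qquad
\|\tilde f\|_{L^1}\le\|f\|_{L^1}+\vartheta\|f'\|_{L^1}.
\end{equation}
Indeed, for $l>0$ the set $\{\tilde f>l\}$ arises from $\{f>l\}$ by prolonging each
component by at most $\vartheta$ at its end points interior to $J$. The number of
such end points does not increase. Integration in $l$ and the coarea formula give
the last two inequalities.

By \eqref{N}, $e_N:=\cN_N+\cG_N\to0$. By \eqref{f},
\[
r_N^{d-1}\sum_{\cD_N}\|f_\Sigma\|_{L^1}\le r_Ne_N,\qquad
r_N^{d-1}\sum_{\cD_N}\|f_\Sigma'\|_{L^1}\le Ce_N .
\]
We now climb back up the tree. Put $\hat f_\Sigma=f_\Sigma$ for $\Sigma\in\cD_N$.
For $k=N-1,\dots,0$ and $\Sigma'\in\cD_{k+1}$, let $\tilde f_{\Sigma'}$ be the
majorant \eqref{maj} of $\hat f_{\Sigma'}$ with $\vartheta=r_k^2$. For
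$\Sigma\in\cD_k$, let $\hat f_\Sigma$ be the mean of $\tilde f_{\Sigma'}$ over the
children. By induction,
\begin{equation}\label{up}
r_{k+1}^{d-1}\sum_{\cD_{k+1}}\|\tilde f'_{\Sigma'}\|_{L^1}\le Ce_N,\qquad
r_{k+1}^{d-1}\sum_{\cD_{k+1}}\|\tilde f_{\Sigma'}\|_{L^1}\le Ce_N(r_N+r_k^2).
\end{equation}
At each level we use
$\hat f_{\Sigma'}P_{\Sigma'}\le\tilde f_{\Sigma'}P_\Sigma
+\tilde f_{\Sigma'}(P_{\Sigma'}-P_\Sigma)$ and \eqref{chain}. This gives
\[
\cE_N\le\ell^{d-1}\int_J\hat f_{\Sigma_0}P_{\Sigma_0}
+\sum_{k<N}\ \sum_{\Sigma\in\cD_k}\ \sum_{\Sigma'\text{ child of }\Sigma}
\cC_\Sigma[\tilde f_{\Sigma'}].
\]
Consider the terms of \eqref{cost} that contain $f/r$ or $|\dot f|$. By the
Cauchy--Schwarz inequality, \eqref{up}, and the bounds $\tilde f_{\Sigma'}\le1$,
$|\tilde f_{\Sigma'}'|\le r_k^{-2}$, they contribute at most
\[
C\sum_{k<N}\sqrt{\cG_ke_N}\,\Big((r_N/r_k+r_k)^{1/2}+r_k^{1/4}\Big)\le C\sqrt{e_N}.
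\]
The other terms are bounded by
$C\sum_{\Sigma,\Sigma'}(M_\Sigma+r^d\int_JG_\Sigma^2)\sup_J\tilde f_{\Sigma'}$. For
each fixed $\Sigma'$, \eqref{up} shows that $\tilde f_{\Sigma'}\to0$ in
$W^{1,1}(J)$, hence uniformly, as $N\to\infty$. So this sum tends to zero by
dominated convergence, and so does $\int_J\hat f_{\Sigma_0}P_{\Sigma_0}$. Thus
$\cE_N\to0$.

\medskip\noindent\emph{Step 5. Conclusion.} Fix $\ell$ so small that the constant
in \eqref{desc} satisfies $C\ell^{3/4}\max_{\Gamma'}\varkappa\le\nu$. Let
$N\to\infty$ in \eqref{desc}, and use \eqref{G} and \eqref{fixed} with
$g=\eta_{\Sigma_0}-1/|\Omega|$. We get
\[
\varkappa(x_0)\,\ell^{d-1}\big(\Pi(\tau)-\Pi(t_0)\big)
\le C_0\nu\int_0^\tau\!\!\int_{\Omega\cap B(x_0,20\ell)}|\nabla\vv|^2+C_\ell R(\tau).
\]
Sum this over a maximal $40\ell$-separated set $\{x_i\}\subset\Gamma'$. The balls
$B(x_i,20\ell)$ are disjoint. The balls $B(x_i,40\ell)$ cover $\Gamma'$, so that
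$q/2\le C_0\ell^{d-1}\sum_i\varkappa(x_i)$. The lemma follows.
\end{proof}

\subsection{Limit in the continuity and momentum equations}\label{S44}

Fix $\ep$ and a sequence $\delta_n\to0$. Let $(\vr_n,\vu_n,Z_n)$ be the
corresponding solutions on $[0,n]$, with pressures $p_n$ and potentials $H_n$. Put
$\Pi_n=\infty$ beyond time $n$. By Helly's theorem we may assume that $\Pi_n$
converges pointwise in $[0,\infty]$. Define
\[
T_\ep=\sup\{T:\lim_n\Pi_n(T)<\infty\}.
\]
Proposition \ref{Pmain} shows that $T_\ep\ge m(0)/I$, and that $T_\ep=\infty$ if
$K\ge-\theta q$. We argue on $[0,T]$ with $T<T_\ep$, and choose subsequences
diagonally as $T\to T_\ep$. By \eqref{en} and \eqref{over}, for large $n$,
\begin{equation}\label{bd}
\begin{gathered}
\|\sqrt{\vr_n}\vu_n\|_{L^\infty L^2}+\|\vu_n\|_{L^2W^{1,2}}
+\|H_n(Z_n)\|_{L^\infty L^1}+\|p_n\|_{L^1L^1}\le C,\\
0\le c_*\vr_n\le Z_n\le c^*\vr_n,\qquad\|(Z_n-1)_+\|_{L^\infty L^{12}}\to0 .
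\end{gathered}
\end{equation}
Estimate \eqref{fixed} with $g=1_S-|S|/|\Omega|$ excludes concentration of the
pressure at the boundary:
\begin{equation}\label{tight}
\int_0^T\!\!\int_Sp_n\le C|S|^{1/4}\qquad\text{for measurable }S\subset\Omega .
\end{equation}

The continuity equations and the Arzel\`a--Ascoli theorem give
\[
(\vr_n,Z_n)\to(\vr,Z)\ \text{ in }\Cw([0,T];L^{12}),\qquad
\vu_n\rightharpoonup\vu\ \text{ in }L^2W^{1,2},
\]
with $c_*\vr\le Z\le c^*\vr$ and $0\le Z\le1$. As $L^{12}$ embeds compactly in
$W^{-1,2}$, the products $\vr_n\vu_n$, $Z_n\vu_n$ converge weakly to $\vr\vu$,
$Z\vu$. With Lemma \ref{Lren} this proves item 2 of Definition \ref{def}.

The momenta $\vr_n\vu_n$ are bounded in $L^\infty L^{24/13}\cap L^2L^4$, and their
time derivatives are bounded in $L^1W^{-3,2}$. By \cite[Corollary 4]{Si} they
converge strongly in $L^2W^{-1,2}$. Hence
\begin{equation}\label{conv}
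\vr_n\vu_n\otimes\vu_n\rightharpoonup\vr\vu\otimes\vu\quad\text{in }L^2L^{24/17}.
\end{equation}
So item 3 holds, with $\pi$ equal to the weak limit of $p_n$ in the sense of
measures.

\subsection{Equi-integrability of pressure}\label{S45}

We drop the index $n$. Let $\Omega'\Subset\Omega$ be smooth, and let
$\chi\in C_c^\infty(\Omega)$ equal $1$ near $\overline{\Omega'}$. Put
\[
\psi=\Delta^{-1}\Div(\chi\vr\vu),\qquad
\mathcal R_{ij}=\partial_i\partial_j\Delta^{-1},
\]
where $\Delta^{-1}$ is convolution with the fundamental solution. By \eqref{bd},
$\psi$ is bounded in $L^2W^{1,4}(\Omega')$ and in $C([0,T];L^4(\Omega'))$. Extend
$\vu$ boundedly to $W^{1,2}(\R^d)$. Multiply the momentum equation by $\chi$ and
apply $\Delta^{-1}\Div$. In $(0,T)\times\Omega'$ this gives
\begin{equation}\label{psi}
\partial_t\psi+\vu\cdot\nabla\psi+p-\nu\Div\vu=\Theta,\qquad
\|\Theta\|_{L^1(0,T;W^{1,4/3}(\Omega'))}\le C .
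\end{equation}
Indeed, $\Theta$ has three parts. The first is
$\Delta^{-1}\Div(\chi\vr(\vw-\vu))$, which is bounded in $L^2W^{1,4}$. The second
consists of potentials of terms that are bounded in $L^1L^1$ and supported in
${\rm supp}\,\nabla\chi$; these are smooth in $x\in\Omega'$. The third is the
commutator $\sum_{i,j}[u_j,\mathcal R_{ij}](\chi\vr u_i)$. For it we use the
Coifman--Meyer estimate \cite{CM},
$\|\nabla[u,\mathcal R_{ij}]g\|_{4/3}\le C\|\nabla u\|_2\|g\|_4$.

Equation \eqref{psi} shows that $\psi\in W^{1,1}((0,T)\times\Omega')$, so the chain
rule applies to it. Let $B$ be bounded and transported with source $F\in L^2L^2$.
Let $S$ be Lipschitz and piecewise linear, and let
$\varphi\in C_c^\infty([0,T]\times\Omega')$. By density we may test the equation
for $B$ by $\varphi S(\psi)$, and we obtain
\begin{equation}\label{ren}
\iT\varphi BS'(\psi)(p-\nu\Div\vu-\Theta)
=\iT S(\psi)\big(B(\partial_t\varphi+\vu\cdot\nabla\varphi)+F\varphi\big)
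-\Big[\int_\Omega B\varphi S(\psi)\Big]_0^T .
\end{equation}
So far we have used only \eqref{bd} and the equations. In the rest of this
subsection constants may depend on $\ep$.

Let $\varphi=\varphi(x)\ge0$, $k\ge1$ and $S_k(s)=\max\{-k,\min\{k,s\}\}$. First
take $B=1$, $F=\Div\vu$ and $S(s)=s-S_k(s)$. The bound for $\psi$ in $L^\infty L^4$
gives $\|S(\psi)\|_{L^\infty L^2}+\|1_{\{|\psi|>k\}}\|_{L^\infty L^4}\le C/k$.
Therefore
\begin{equation}\label{big}
\iT\varphi\,p\,1_{\{|\psi|>k\}}\le C/k .
\end{equation}

Next let $\delta<\vs<\frac14$. Choose a non-decreasing $b\in C^1$ with $b=0$ on
$[0,1-\sqrt\vs]$, $b=1$ on $[1-\vs,\infty)$ and $b'(z)\le4/(|\log\vs|(1-z))$ for
$z<1$. Since $\beta\ge2$, we have $b'(Z)^2\le Cp/|\log\vs|^2$. This is the only
place where $\beta\ge2$ is needed. By \eqref{bd},
\[
\|b'(Z)\|_{L^2L^2}\le\frac C{|\log\vs|},\qquad
\|b(Z)\|_{L^\infty L^4}^4\le\frac C{H_\ep(1-\sqrt\vs)} .
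\]
Use \eqref{ren} with $B=b(Z)$, $|F|\le(b(Z)+b'(Z))|\Div\vu|$ and $S=S_k$, and add
\eqref{big}. We get
\[
\iT\varphi\,p\,1_{\{Z\ge1-\vs\}}\le\frac Ck
+Ck\Big(\frac1{|\log\vs|}+H_\ep(1-\sqrt\vs)^{-1/4}\Big).
\]
Since $H_\ep(z)\to\infty$ as $z\to1$, the right-hand side becomes arbitrarily small
if we choose first $k$ and then $\vs$. On $\{Z<1-\vs\}$ the pressure is at most
$\pi_\ep(1-\vs)$. In view of \eqref{tight}, the sequence $p_n$ is equi-integrable
on $(0,T)\times\Omega$.

\subsection{Strong convergence of $Z_n$}\label{S46}

The next two lemmas use only \eqref{bd} and the equations, so they will also serve
in Section \ref{S5}. Fix a non-decreasing $b\in C^1$ with $b(z)=z$ on $[0,2]$ and
$b$ constant on $[3,\infty)$. By \eqref{bd}, $b(Z_n)-Z_n\to0$ in $L^\infty L^2$.
Passing to a subsequence, let $\widehat\pi$ be the limit of $b(Z_n)p_n$ as
measures, and let $\overline{Z\Div\vu}$ be the weak $L^2$ limit of
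$b(Z_n)\Div\vu_n$.

\begin{Lemma}\label{Levf}
For every $\varphi\in C_c^\infty([0,T)\times\Omega)$,
\[
\nu\iT\varphi\big(\overline{Z\Div\vu}-Z\Div\vu\big)
=\int\varphi\,d\widehat\pi-\lim_{\sigma\to0}\int\varphi\,[Z]_\sigma\,d\pi .
\]
\end{Lemma}

\begin{proof}
Choose $\Omega'$ containing the spatial support of $\varphi$. Let $B=b(Z_n)$, with
source $F$, and let $W=B-[B]_\sigma$. For small $\sigma$, in $\Omega'$,
\[
\partial_tW+\Div(W\vu_n)=F-[F]_\sigma+\Div\mathbf r,\qquad
\mathbf r=[B\vu_n]_\sigma-[B]_\sigma\vu_n,
\]
and $\|\mathbf r\|_{L^2L^2}\le C\sigma\|\nabla\vu_n\|_{L^2L^2}$. As in \eqref{ren},
with $S(s)=s$,
\[
\begin{split}
\iT\varphi W(p_n-\nu\Div\vu_n)={}&\iT W\big(\varphi\Theta
+\psi(\partial_t\varphi+\vu_n\cdot\nabla\varphi)\big)+\int_\Omega W\varphi\psi\,(0)\\
&+\iT\big((F-[F]_\sigma)\varphi\psi-\mathbf r\cdot\nabla(\varphi\psi)\big).
\end{split}
\]
We have $|\int Wg|=|\int B(g-[g]_\sigma)|\le C\sigma\|\nabla g\|_1$ for $g$
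supported in $\Omega'$. The functions paired with $W$ on the right are bounded in
$L^1W^{1,1}$, and in $W^{1,1}$ at $t=0$. Similarly, the term with $F$ is at most
$C\sigma\|F\|_{L^2L^2}\|\nabla(\varphi\psi)\|_{L^2L^2}$. So the right-hand side is
at most $C\sigma$ in absolute value, uniformly in $n$. For fixed $\sigma$,
$[b(Z_n)]_\sigma\to[Z]_\sigma$ uniformly on the support of $\varphi$. Let
$n\to\infty$ and then $\sigma\to0$.
\end{proof}

\begin{Lemma}\label{Lstr}
If $\overline{Z\Div\vu}\ge Z\Div\vu$ a.e., then $Z_n\to Z$ in
$L^2((0,T)\times\Omega)$.
\end{Lemma}

\begin{proof}
Let $L(z)=z\log z$ on $[0,2]$, extended so that it is $C^1$ on $(0,\infty)$ and
constant for large $z$. It is an admissible renormalization, as one sees by
approximating it by $z\log(z+\vs)$ on $[0,2]$. There $L-zL'=-z$. Let $\overline L$
be the limit of $L(Z_n)$ in $\Cw([0,T];L^2)$. By \eqref{bd} and convexity,
$\overline L-L(Z)$ is bounded and non-negative. It is transported with zero data
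and with source $Z\Div\vu-\overline{Z\Div\vu}\le0$. Lemma \ref{Lbal} gives
$\overline L=L(Z)$. Strict convexity of $z\log z$ yields convergence in measure,
and \eqref{bd} yields convergence in $L^2$.
\end{proof}

In the present limit $\pi$ and $\widehat\pi$ are integrable functions, by Section
\ref{S45}. Let $Z^\vs=\min\{Z,1-\vs\}$. For $\delta_n<\vs$, monotonicity gives
$(p_n-\pi_\ep(Z^\vs))(b(Z_n)-Z^\vs)\ge0$. In the limit,
\[
\widehat\pi-Z^\vs\pi\ge\pi_\ep(Z^\vs)(Z-Z^\vs)\ge0 ,
\]
and so $\widehat\pi\ge Z\pi$. By Lemmas \ref{Levf} and \ref{Lstr}, $Z_n\to Z$ a.e.\
along a subsequence. Fatou's lemma and the bound for $H_n(Z_n)$ show that $Z<1$
a.e. By Vitali's theorem,
\begin{equation}\label{pL1}
p_n\to\pi_\ep(Z)\quad\text{in }L^1((0,T)\times\Omega).
\end{equation}
The pressure being integrable, the momentum equation gives
$\vr\vu\in\Cw([0,T];L^2)$. This proves item 6.

\subsection{Energy inequality and lifespan}\label{S47}

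Multiply \eqref{ei} by a non-negative continuous function of $\tau$ and integrate.
The terms that are quadratic in the velocity and contain $\vr_n$ converge by
\eqref{conv}. The potential energy and the dissipation are lower semicontinuous.
Finally $\Pi_n(\tau)\to\Pi_\ep(\tau):=|\Omega|^{-1}\int_0^\tau\int_\Omega\pi_\ep(Z)$
by \eqref{pL1}; for $K<0$ it is essential that this holds on the whole of $\Omega$.
Item 4 follows.

Write $m_\ep$ for the free volume of the limit. At every $s<T_\ep$ both $\Pi_n(s)$
and the free volumes converge. Hence Proposition \ref{Pmain}(a) gives, for
$s<T_\ep$ and any $T\ge s$,
\begin{equation}\label{life}
\Pi_\ep(s)<M_0,\quad m_\ep(s)-I(T-s)>m_*\quad\Longrightarrow\quad
T\le T_\ep,\quad\sup_{t<T}\Pi_\ep(t)\le C_1(T,M_0,m_*).
\end{equation}
In particular $T_\ep\ge s+m_\ep(s)/I$.

\subsection{Recovery of the congestion density}\label{S48}

Apply Lemma \ref{Lren} to $\vr+sZ$, $s\ge0$, with $b(x)=x^k$, and compare the
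coefficients of the powers of $s$. It follows that for every polynomial $b$ of two
variables, $b(\vr,Z)$ is transported with source
$(b-\vr\,\partial_\vr b-Z\partial_Zb)\Div\vu$ and with the corresponding data. By
density the same is true for $b\in C^1$. Similarly to \cite{DMZ,PWZ}, take
\[
b_\vs=\frac{\vr+\vs/c_*}{Z+\vs}\in\Big[\frac1{c^*},\frac1{c_*}\Big],\qquad
|\vr\,\partial_\vr b_\vs+Z\partial_Zb_\vs|
=\frac{\vs|\vr-Z/c_*|}{(Z+\vs)^2}\le\frac{C\vs Z}{(Z+\vs)^2}.
\]
The last expression is bounded and tends to zero pointwise as $\vs\to0$. Define
$\vrs=\lim_{\vs\to0}b_\vs$, which equals $\vr/Z$ where $Z>0$ and $1/c_*$ where
$Z=0$. By dominated convergence, \eqref{tr} holds for $\vrs$ at every $\tau$, with
source $\vrs\Div\vu$. This also gives its weak continuity in time. Its data are
$(\vrs_0,\vrs_B)$, since $Z_0,Z_B>0$. Finally $\vr=Z\vrs$. This proves items 1 and
5, and completes the proof of Theorem \ref{T1}. \qed

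\section{Passage to the limit $\ep\to0$}\label{S5}

\subsection{Convergence from the uniform estimates}

Let $\ep_n\to0$. Now $(\vr_n,\vu_n,Z_n)$ denotes the solution constructed above for
$\ep=\ep_n$, and $p_n=\pi_{\ep_n}(Z_n)$. Put $\Pi_{\ep_n}=\infty$ on
$[T_{\ep_n},\infty)$. Pass to a subsequence along which these monotone functions
converge pointwise in $[0,\infty]$, and define
\[
T_0=\sup\{T:\lim_n\Pi_{\ep_n}(T)<\infty\}.
\]
The constants $C_1$ do not depend on $\ep$. So \eqref{life} with $s=0$ gives
$T_0\ge m(0)/I$, and Proposition \ref{Pmain}(b) gives $T_0=\infty$ if
$K\ge-\theta q$.

Let $T<T_0$. The constants in \eqref{bd} and \eqref{tight} depend only on the data,
on $T$ and on a bound for $\Pi(T)$. Hence these estimates hold for the present
sequence, and in addition $Z_n<1$. Section \ref{S44} applies without change. It
gives a limit $(\vr,\vu,Z,\pi)$ on $[0,T_0)$ that satisfies items 2 and 3 of
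Definition \ref{def}. Section \ref{S48} then provides $\vrs$ and items 1 and 5.

By \eqref{tight}, $\Pi_{\ep_n}(\tau)\to\pi([0,\tau]\times\Omega)/|\Omega|$ for all
but countably many $\tau$. Also $H_{\ep_n}\ge0$, and $H_{\ep_n}\to0$ uniformly on
$[0,\bar z]$. The energy inequality therefore follows as in Section \ref{S47}.
Since $m_{\ep_n}(s)\to m(s)$ for every $s<T_0$, a second use of \eqref{life} shows
that $T_0\ge s+m(s)/I$.

\subsection{Strong convergence of $Z_\ep$ and the constraint}

For every $\vs\in(0,1)$ we have $0\le(1-Z_n)p_n\le\pi_{\ep_n}(1-\vs)+\vs p_n$. Hence
$(1-Z_n)p_n\to0$ in $L^1$, that is, $\widehat\pi=\pi$. Lemma \ref{Levf} becomes
\[
\nu\iT\varphi\big(\overline{Z\Div\vu}-Z\Div\vu\big)
=\lim_{\sigma\to0}\int\varphi\,[1-Z]_\sigma\,d\pi .
\]
The right-hand side is non-negative for $\varphi\ge0$. By Lemma \ref{Lstr},
$Z_n\to Z$ in $L^2$, and thus in every $L^r$ with $r<\infty$. Then the left-hand
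side vanishes. This proves \eqref{con} for smooth $\varphi$, and for continuous
$\varphi$ by comparison.

The last condition is obtained as in \cite[Lemma 2.1]{LM}. By Lemma \ref{Lren},
\[
(1-k)Z^k\Div\vu=\partial_tZ^k+\Div(Z^k\vu),
\]
and the right-hand side is bounded in the sense of distributions as $k\to\infty$.
So $Z^k\Div\vu\to0$ in distributions. By dominated convergence its limit is
$1_{\{Z=1\}}\Div\vu$. Hence $\Div\vu=0$ a.e.\ in $\{Z=1\}$, and Theorem \ref{T2} is
proved. \qed

\end{document}
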